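# Gaussian overlaps in the strong chaos regime of spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the overlap between two copies of the Edwards–Anderson spin glass whose couplings differ by a small random perturbation. For any fixed perturbation, in every dimension and at every temperature including zero, we prove that the overlap of $N$ spins is asymptotically Gaussian with variance $\chi/N$. The convergence holds for all moments and pointwise for the histogram. The constant $\chi$ is the sum of a two-replica correlation function, which we show has a thermodynamic limit, and it is the same for periodic and free boundaries. This establishes the strong chaos law $\langle q\rangle\sim b(\ell_c/L)^{d/2}$ and identifies its constant. We also prove a Gaussian tail bound valid for all sizes and perturbations.

A large spin glass loses the memory of its ground state when its couplings are changed, however slightly. This effect, disorder chaos, was predicted by the droplet theory [1,2]. Krzakala and Bouchaud [3] studied it numerically and found that the mean overlap between the old and new ground states depends only on the ratio of the size $L$ to an overlap length $\ell_c$. In the strong chaos regime $L\gg\ell_c$ their data decay as $(\ell_c/L)^{d/2}$, as they should if regions of size $\ell_c$ contribute independently. Chatterjee [4] gave the first proof of chaos in this model, and Chen, Kim and Sen [5] extended it to all temperatures and to other graphs. Both works bound the second moment of the overlap from above. To our knowledge these remain the best results in a fixed dimension. They give neither the limit of that moment nor the law of the overlap. Recent rigorous work on short-range overlaps treats a random field [6] or the limit of large dimension [7], and the overlap distribution under bond chaos has been computed with replicas in mean field [8].

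The independence assumed in [3] is not obvious at low temperature. The influence of distant couplings is not known to decay, and the number of states is still debated [9]. If the local similarity of the two copies depended on which states a sample selects, the overlap would follow a mixture of Gaussians, and the variance could keep oscillating with $L$. In this letter we exclude both possibilities, with no assumption on the number of states. Our strategy is to expand two-replica correlations in Hermite polynomials, as in [4,5], and then to prove that the expansion is local by means of a transport inequality.

## Models and observables

Let $\Lambda=\{1,\dots,L\}^d$, with $d\ge1$, $N=L^d$, and periodic or free boundary conditions. The Hamiltonian is
$$H_J(\sigma)=-\sum_e J_e\sigma_e ,\qquad \sigma_e=\sigma_x\sigma_y\ \text{ for } e=\{x,y\},$$
where $e$ runs over nearest-neighbor edges and the $J_e$ are independent standard Gaussians. We write $\mu_J$ for the Gibbs measure at inverse temperature $\beta\in(0,\infty]$. For $\beta=\infty$ it is uniform on the pair of ground states. As in [3], the second copy has couplings
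$$J'_e=\frac{J_e+\Delta J\,g_e}{\sqrt{1+\Delta J^2}},$$
with new independent standard Gaussians $g_e$. The correlation between $J_e$ and $J'_e$ is $\rho=(1+\Delta J^2)^{-1/2}$.

Given the couplings, we draw $\sigma$ from $\mu_J$ and $\sigma'$ from $\mu_{J'}$ independently. The observables are
$$\tau_x=\sigma_x\sigma'_x,\qquad M=\sum_x\tau_x,\qquad q=\frac{|M|}{N},\qquad C_L[A]=\mathbb E\,\tau_A ,$$
where $\tau_A=\prod_{x\in A}\tau_x$. Both $\mathbb E$ and $\langle\cdot\rangle$ average over couplings and spins. For $A=\{x,x+r\}$, $C_L[A]$ is the two-replica correlation function of [3]. We call $A$ even if it is finite with even cardinality. We write $|x-y|$ for the graph distance, and set
$$\bar\chi=\sum_{r\in\mathbb Z^d}\rho^{|r|}=\Big(\frac{1+\rho}{1-\rho}\Big)^d\le\Big(2+\frac4{\Delta J^2}\Big)^d .$$

## Scaling predictions and results

The scaling law of [3] reads $\langle q\rangle=F(L/\ell_c)$, with $\ell_c\sim\Delta J^{-1/\xi}$ and $F(x)\approx b\,x^{-d/2}$ at large $x$. What is proved in [4,5] is $\langle q^2\rangle\le c(d)/[N(1-\rho)^d]$. Our main result replaces this inequality by the exact asymptotic law.

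**Theorem 1.** *Fix $d\ge1$, $\beta\in(0,\infty]$ and $\Delta J>0$. With periodic boundary conditions, $C[A]=\lim_L C_L[A]$ exists for every even $A\subset\mathbb Z^d$. Put $C(0)=1$, $C(r)=C[\{0,r\}]$ for $r\ne0$, and*
$$\chi=\sum_{r\in\mathbb Z^d}C(r).$$
*Then $1\le\chi\le\bar\chi$, and the following hold as $L\to\infty$, for periodic and for free boundary conditions.*

*(a) For every continuous $\varphi:[0,1]^d\to\mathbb R$, the variable $N^{-1/2}\sum_x\varphi(x/L)\tau_x$ converges in law and in all moments to a centered Gaussian of variance $\chi\int\varphi^2$.*

*(b) Uniformly over integers $m$ with the parity of $N$,*
$$\frac{\sqrt N}{2}\,\mathbb P(M=m)-\frac{e^{-m^2/(2\chi N)}}{\sqrt{2\pi\chi}}\longrightarrow0 .$$

Thus the overlap field scales to white noise, and $P(q)$ is a half Gaussian. If the overlap length is normalized as $\ell_c=\chi^{1/d}$, part (a) gives
$$\langle q\rangle\sim\sqrt{\frac2\pi}\,\Big(\frac{\ell_c}{L}\Big)^{d/2},\qquad \frac{\langle q^2\rangle}{\langle q\rangle^2}\to\frac\pi2,\qquad \frac{\langle q^4\rangle}{\langle q^2\rangle^2}\to3 . \tag{1}$$

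The second result is uniform, so $\Delta J$ may depend on $L$.

**Theorem 2.** *For all $d$, $\beta$, $L$, $\Delta J>0$ and $u>0$,*
$$\mathbb P(q\ge u)\le2\exp\Big(-\frac{Nu^2}{2\bar\chi}\Big).$$

Throughout the range $L\,\Delta J^2\to\infty$ where chaos is known, this turns the Chebyshev bound obtained from [4,5] into an exponential one. At fixed $\Delta J$ the order $N$ of the exponent is optimal, because $\mathbb P(q=1)\ge2^{1-N}$, as shown below.

Theorem 1 rests on the following factorization property, which is the precise form of the independence assumed in [3]. In a free box we set $\tau_x=1$ for $x\notin\Lambda$. This affects a vanishing fraction of the terms.

**Proposition 3.** *There are numbers $C[A]$, with $C[\emptyset]=1$, such that for all even $A,A'\subset\mathbb Z^d$ and either boundary condition,*
$$\lim_{L\to\infty}\frac1{N^2}\sum_{x,z\in\Lambda}\Big|\,\mathbb E\big[\tau_{A+x}\,\tau_{A'+z}\big]-C[A]\,C[A']\,\Big|=0 . \tag{2}$$

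We first set up the expansion, then deduce the two theorems, and finally prove the proposition.

## Gauge variables

For $B\subset\Lambda$, let $E(B)$ be the set of edges with at least one endpoint in $B$. Freeze the spins outside $B$ to fixed values; nothing is frozen if $B=\Lambda$. Draw Gaussian couplings on $E(B)$, draw the spins in $B$ from the resulting Gibbs measure, and put
$$w_e=J_e\sigma_e .$$
Any other configuration can be written $\sigma s$, with $s=1$ outside $B$. The Gibbs weight of $\sigma$ is therefore
$$p_B(w)=\Big[\sum_{s\in\{\pm1\}^B}\exp\Big(\beta\sum_{e\in E(B)}w_e(s_e-1)\Big)\Big]^{-1}. \tag{3}$$
For $\beta=\infty$ we take the limit. Up to a null set, it is a constant multiple of the indicator of the convex cone on which $\sum_e w_e(1-s_e)\ge0$ for all $s$. Let $\gamma$ denote the standard Gaussian measure.

**Lemma 4.** *The spins in $B$ are uniformly distributed and independent of $w$. Whatever the frozen spins, the law of $w$ is $\nu_B=2^{|B|}p_B\,\gamma$. The function $p_B$ is log-concave.*

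*Proof.* For fixed $\sigma$ the map $J\mapsto w$ preserves $\gamma$. The joint law of the spins and of $w$ is thus the counting measure times $p_B(w)\gamma(dw)$. The logarithm of a sum of exponentials of linear functions is convex, and the indicator of a convex set is log-concave. ∎

Laws of this type appear as correlated disorder in the work of Nishimori [10]. Convexity of conditional disorder densities is also used in recent work on the concavity of the free energy in the coupling variances [11], and we claim no priority for Lemma 4.

A *current* is a finitely supported family $n=(n_e)$ of nonnegative integers. Its size is $|n|=\sum_e n_e$. Its set of sources $\partial n$ consists of the sites $x$ for which $\sum_{e\ni x}n_e$ is odd. Let $h_k$ be the orthonormal Hermite polynomials and $h_n(J)=\prod_e h_{n_e}(J_e)$. Since $h_k$ has the parity of $k$,
$$h_n(J)=\sigma_{\partial n}\,h_n(w). \tag{4}$$

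Now take $B=\Lambda$ and define $a_L(n)=\mathbb E\,h_n(w)$. By (4) and Lemma 4, the Hermite coefficient of the function $J\mapsto\mu_J(\sigma_A)$ is
$$\mathbb E[\sigma_A h_n(J)]=\mathbf 1\{\partial n=A\}\,a_L(n).$$
This is the selection rule of [4,5]. We also have $\mathbb E[h_n(J)h_m(J')]=\rho^{|n|}\mathbf 1\{n=m\}$. Together with Parseval's identity, this gives
$$C_L[A]=\sum_{\partial n=A}\rho^{|n|}a_L(n)^2,\qquad \sum_{\partial n=A}a_L(n)^2\le1 . \tag{5}$$
In particular $C_L[A]\ge0$, and $C_L[A]=0$ when $|A|$ is odd.

Consider sites $x_1,\dots,x_{2k}$, not necessarily distinct, and let $A$ be the set of those occurring an odd number of times. If $\partial n=A$, the edges with $n_e$ odd split into cycles and edge-disjoint paths joining the points of $A$ in pairs. The remaining indices can be paired at distance zero. Applying this to a current of minimal size in (5) gives
$$0\le\mathbb E[\tau_{x_1}\cdots\tau_{x_{2k}}]\le\max_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\rho^{|x_i-x_j|}, \tag{6}$$
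where $\mathcal P$ runs over the $(2k-1)!!$ pairings of $\{1,\dots,2k\}$.

## Overlap distribution in the strong chaos regime

*Proof of Theorem 2.* Bound the maximum in (6) by the sum over pairings, and sum over the sites. Since $\sum_y\rho^{|x-y|}\le\bar\chi$, we get
$$\mathbb E M^{2k}\le(2k-1)!!\,(N\bar\chi)^k .$$
Odd moments vanish, so $\mathbb E e^{\lambda M}\le e^{\lambda^2N\bar\chi/2}$. Markov's inequality with $\lambda=\pm u/\bar\chi$ gives the claim. ∎

The lower bound quoted after Theorem 2 follows from $\mathbb P(\tau\equiv1)=2^{-N}\sum_A C_L[A]\ge2^{-N}$ and the symmetry $\tau\to-\tau$.

*Proof of Theorem 1(a).* On the torus, (2) with $A'=\emptyset$ and translation invariance give $C_L[A]\to C[A]$. Hence $0\le C(r)\le\rho^{|r|}$ by (6), and $1\le\chi\le\bar\chi$.

We may assume $|\varphi|\le1$. Write $\varphi_x=\varphi(x/L)$ and $M_\varphi=\sum_x\varphi_x\tau_x$. Applying (2) to $(A,\emptyset)$ and to $(A,A)$ gives the first two moments of a spatial average, and shows that
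$$\frac1N\sum_x\varphi_x^2\,\tau_{A+x}\longrightarrow C[A]\int\varphi^2\qquad\text{in }L^2 .$$
Fix $R$. By uniform continuity of $\varphi$, it follows that
$$V_R:=\frac1N\sum_{|x-y|\le R}\varphi_x\varphi_y\,\tau_x\tau_y\longrightarrow\sum_{|r|\le R}C(r)\int\varphi^2 \tag{7}$$
in probability. Pairs near the boundary, or wrapping around the torus, contribute $O(1/L)$. The variable $V_R$ is bounded uniformly in $L$, so its moments converge as well.

Expand $M_\varphi^{2k}$ as a sum over $(x_1,\dots,x_{2k})$. Call a pairing *short* if all its pairs are at distance at most $R$. The same expansion, with each term multiplied by its number of short pairings, equals $(2k-1)!!\,(NV_R)^k$. Two kinds of terms are therefore miscounted.

The first kind have no short pairing. For these, the pairing that achieves the maximum in (6) contains a pair at distance greater than $R$. Their expectations add up, in absolute value, to at most
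$$k\,(2k-1)!!\,N^k\bar\chi^{k-1}\eta_R,\qquad \eta_R=\sum_{|r|>R}\rho^{|r|}.$$

The second kind have at least two short pairings. The union of two distinct pairings is a graph with at most $k-1$ components. There are thus $O(N^{k-1})$ such terms, with a constant depending on $d$, $k$ and $R$.

Consequently
$$\big|N^{-k}\,\mathbb E M_\varphi^{2k}-(2k-1)!!\;\mathbb E V_R^k\big|\le k\,(2k-1)!!\,\bar\chi^{k-1}\eta_R+O(1/N).$$
Let $L\to\infty$ using (7), and then let $R\to\infty$. The even moments converge to $(2k-1)!!\,(\chi\int\varphi^2)^k$, and the odd moments vanish. A Gaussian law is determined by its moments, so (a) follows. ∎

*Proof of Theorem 1(b).* We use the decimation method of Dobrushin and Tirozzi [12]. Put $w'_e=J'_e\sigma'_e$, so that $J_eJ'_e=w_ew'_e\tau_e$. By (3), the joint density of $(\sigma,\sigma',w,w')$ is proportional to
$$p_\Lambda(w)\,p_\Lambda(w')\,\exp\Big(-\frac{\sum_e(w_e^2+w_e'^2)}{2(1-\rho^2)}+\frac{\rho}{1-\rho^2}\sum_e w_ew'_e\tau_e\Big).$$
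Given $(w,w')$, the field $\tau$ is therefore a nearest-neighbor Ising model with finite couplings. This holds even at $\beta=\infty$.

Choose a set $I$ of at least $N/(2d+1)$ pairwise non-adjacent sites. Condition on $(w,w')$ and on $\tau$ outside $I$. The $\tau_x$ with $x\in I$ are then independent, and their means $m_x$ satisfy
$$|m_x|\le\tanh G_x,\qquad G_x=\frac{\rho}{1-\rho^2}\sum_{e\ni x}|J_eJ'_e| .$$
The conditional characteristic function of $\tau_x$ has modulus
$$\sqrt{1-(1-m_x^2)\sin^2\theta}\le1-\frac{\sin^2\theta}{2\cosh^2G_x}.$$
The $G_x$ with $x\in I$ involve disjoint sets of edges, so they are independent. Averaging gives
$$|\mathbb E e^{i\theta M}|\le e^{-cN\sin^2\theta},\qquad c=c(d,\rho)>0. \tag{8}$$

For $m$ with the parity of $N$, Fourier inversion reads
$$\frac{\sqrt N}2\,\mathbb P(M=m)=\frac1{2\pi}\int_{|s|\le\pi\sqrt N/2}e^{-ism/\sqrt N}\;\mathbb E e^{isM/\sqrt N}\,ds .$$
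By (a), $\mathbb E e^{isM/\sqrt N}\to e^{-\chi s^2/2}$. By (8), it is dominated by $e^{-4cs^2/\pi^2}$ on the range of integration. It therefore converges in $L^1(ds)$, which gives (b) uniformly in $m$. ∎

## Correlation functions

It remains to prove Proposition 3. The selection rule forces a current to connect its sources, but it allows additional closed loops anywhere in the sample. We must show that distant loops carry no weight, and that the local coefficients converge and factorize.

We use Talagrand's transport inequality [13], in its form for measures more log-concave than the Gaussian [14]. Let $\nu=e^{-V}\gamma$ be a probability measure on $\mathbb R^n$, with $V$ convex and possibly infinite outside a convex set. Then any probability measure $\pi$ has a coupling $(w,\tilde w)$ with $\nu$ such that
$$\mathbb E\sum_i(w_i-\tilde w_i)^2\le2\int\log\frac{d\pi}{d\nu}\,d\pi . \tag{9}$$

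For $B\subsetneq\Lambda$, let $S_B$ be the set of sites outside $B$ adjacent to it, and let $J^{\rm out}=(J_e)_{e\notin E(B)}$. In the spirit of the surface bounds of Aizenman and Wehr [15], the outside can act on $B$ only through $|S_B|$ spins.

**Lemma 5.** *In the full system, let $\pi$ be the law of $(w_e)_{e\in E(B)}$ given $J^{\rm out}$. Almost surely, $\pi$ has a coupling $(w,\tilde w)$ with $\nu_B$ such that*
$$\mathbb E\sum_{e\in E(B)}(w_e-\tilde w_e)^2\le2|S_B|\log2 .$$

*Proof.* Given $J$ and the values $s$ of the spins on $S_B$, the spins in $B$ follow the Gibbs measure $\mu_J^{B,s}$ with boundary condition $s$. This is also true at $\beta=\infty$. For a function $f\ge0$ of $(w_e)_{e\in E(B)}$, we thus have
$$\mathbb E[f(w)\mid J]=\sum_s\mu_J(\sigma|_{S_B}=s)\,\mu_J^{B,s}(f(w))\le\sum_s\mu_J^{B,s}(f(w)).$$
The right side depends only on the couplings in $E(B)$. By Lemma 4, each of its terms has mean $\nu_B(f)$. Hence $\pi\le2^{|S_B|}\nu_B$, and (9) applies because $p_B$ is log-concave. ∎

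From now on, balls are taken in the maximum norm. A current lies in a ball if both endpoints of each of its edges do. Let $m,m'$ be currents on $\mathbb Z^d$ lying in $[-r,r]^d$, and let $\ell\ge4r$. For a cube $Q$ of side $\ell$, define
$$Q^\circ=\{u:\ u+[-r,r]^d\subset Q\},\qquad |Q^\circ|\ge(\ell/2)^d .$$
Two such cubes $Q_1,Q_2\subset\Lambda$ are *admissible* if no edge touches both, and if each, together with its neighboring sites, sits in $\Lambda$ as it would in $\mathbb Z^d$.

**Lemma 6.** *On the torus, $a(m)=\lim_La_L(m)$ exists for every current $m$, and $|a(m)|\le1$. For either boundary condition, and for admissible cubes with $B=Q_1\cup Q_2$, almost surely*
$$\frac1{|Q^\circ|^2}\sum_{x\in Q_1^\circ,\ z\in Q_2^\circ}\Big(\mathbb E\big[h_{m+x}(w)\,h_{m'+z}(w)\,\big|\,J^{\rm out}\big]-a(m)a(m')\Big)^2\le\frac{c(m,m')}{\ell}. \tag{10}$$
*The constant depends only on $d$, $m$ and $m'$.*

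*Proof.* Write $Y_{xz}(w)=h_{m+x}(w)h_{m'+z}(w)$. The measure $\nu_B$ is the product of $\nu_{Q_1}$ and $\nu_{Q_2}$. Hence $\nu_B(Y_{xz})=b(x)b'(z)$, where $b(x)=\nu_{Q_1}(h_{m+x})$ and $b'(z)=\nu_{Q_2}(h_{m'+z})$. These numbers depend on $\ell$ and on the position within the cube, but not on $L$.

Under both $\pi$ and $\nu_B$, the variables $|w_e|=|J_e|$ are absolute values of independent standard Gaussians. In particular $b$, $b'$ and $\pi(Y_{xz})$ are at most $1$ in absolute value, and so is $a_L(m)$.

Take the coupling of Lemma 5. The gradient of the polynomial $Y_{xz}$ is bounded by a fixed polynomial in the absolute values of its variables. The mean value theorem and the Cauchy–Schwarz inequality give
$$\big(\pi(Y_{xz})-b(x)b'(z)\big)^2\le c\sum_e\mathbb E(w_e-\tilde w_e)^2 ,$$
where $e$ runs over the supports of $m+x$ and $m'+z$. A given edge belongs to the support of $m+x$ for at most $|m|$ values of $x$, and similarly for $m'$. Since $|S_B|\le4d\ell^{d-1}$, averaging over $x$ and $z$ yields
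$$\frac1{|Q^\circ|^2}\sum_{x,z}\big(\pi(Y_{xz})-b(x)b'(z)\big)^2\le\frac{c'\,\ell^{d-1}}{(\ell/2)^d}=\frac{c''}{\ell}. \tag{11}$$

Now take $m'=0$ on the torus, and average over $J^{\rm out}$. There $\mathbb E Y_{xz}=a_L(m)$ for every $x$, so for all large $L$
$$\frac1{|Q^\circ|}\sum_x\big(a_L(m)-b(x)\big)^2\le\frac{c''}{\ell}.$$
Any two limit points of $a_L(m)$ thus differ by at most $2\sqrt{c''/\ell}$. As $\ell$ is arbitrary, $a(m)$ exists, and the last inequality holds with $a(m)$ in place of $a_L(m)$. The same is true for $m'$. Inserting these two bounds into (11) gives (10). ∎

We can now define the limiting correlations by a sum over currents on $\mathbb Z^d$:
$$C[A]=\sum_{\partial m=A}\rho^{|m|}a(m)^2 . \tag{12}$$
By (5) and Fatou's lemma, $\sum_{\partial m=A}a(m)^2\le1$. Since $a(0)=1$, this forces $C[\emptyset]=1$.

The idea of the remaining proof is that a current of bounded size must miss most of a long sequence of concentric shells. Lemma 6 decouples the two sides of an empty shell.

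*Proof of Proposition 3.* Fix $\varepsilon>0$. Choose integers $K$ and $T$ with $\rho^K\le\varepsilon$ and $T\ge K/\varepsilon$. Let $\mathcal M_r$ be the finite set of pairs of currents $(m,m')$ lying in $[-r,r]^d$ such that $\partial m=A$, $\partial m'=A'$ and $|m|+|m'|\le K$. By (12), we can choose $r_0\ge1$ with $A\cup A'\subset[-r_0,r_0]^d$ such that, for all $r\ge r_0$,
$$\Big|\sum_{(m,m')\in\mathcal M_r}\rho^{|m|+|m'|}a(m)^2a(m')^2-C[A]\,C[A']\Big|\le2\varepsilon . \tag{13}$$
For $j=1,\dots,T$, choose successively $r_j\ge4r_{j-1}$ so large that
$$\sum_{(m,m')\in\mathcal M_{r_{j-1}}}\sqrt{c(m,m')/r_j}\le\varepsilon . \tag{14}$$
None of these choices depends on $L$.

Call $(x,z)$ *regular* if the balls of radius $r_T+2$ around $x$ and $z$ are disjoint and sit in $\Lambda$ as they would in $\mathbb Z^d$. The fraction of irregular pairs tends to zero. Fix a regular pair. For an edge $e$, let $\delta(e)$ be the larger of the maximum-norm distances from its two endpoints to $\{x,z\}$. Shell $j$ consists of the edges with $r_{j-1}<\delta(e)\le r_j$.

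Expand $\mathbb E[\tau_{A+x}\tau_{A'+z}]$ by (5), and split the currents into three classes.

*Large currents.* Those with $|n|>K$ contribute at most $\varepsilon$.

*Currents that meet shell $j$.* Let $W_j(x,z)$ be the contribution of those with $|n|\le K$ that meet this shell. Each such current meets at most $K$ shells, so (5) gives
$$\sum_{j=1}^TW_j(x,z)\le K . \tag{15}$$

*Currents that miss shell $j$.* The edges on the two sides of the shell share no endpoint, and the sources are on the inner side. A current with $|n|\le K$ that misses the shell therefore decomposes uniquely as
$$n=(m+x)+(m'+z)+n^{\rm out}.$$
Here $(m,m')\in\mathcal M_{r_{j-1}}$, while $n^{\rm out}$ has no sources and uses only edges with $\delta(e)>r_j$. By (4), $h_{n^{\rm out}}(w)=h_{n^{\rm out}}(J)$. With $Y=h_{m+x}(w)h_{m'+z}(w)$ we get
$$a_L(n)=\mathbb E\big[Y\,h_{n^{\rm out}}(J)\big].$$

Apply Lemma 6 with $r=r_{j-1}$ and $\ell=r_j$, to any cubes with $x\in Q_1^\circ$ and $z\in Q_2^\circ$. These cubes are admissible, and $h_{n^{\rm out}}(J)$ is a function of $J^{\rm out}$. Put
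$$D_{m,m'}=\Big(\mathbb E\big(\mathbb E[Y\mid J^{\rm out}]-a(m)a(m')\big)^2\Big)^{1/2}\le2 .$$
The functions $h_{n^{\rm out}}(J)$ with $n^{\rm out}\ne0$ are orthonormal and centered. By Bessel's inequality, for fixed $(m,m')$ all these terms together contribute at most $D_{m,m'}^2\le2D_{m,m'}$. The term $n^{\rm out}=0$ equals $\rho^{|m|+|m'|}(\mathbb EY)^2$, and
$$\big|(\mathbb EY)^2-a(m)^2a(m')^2\big|\le2D_{m,m'} .$$

Combining the three classes with (13), we obtain for every $j$
$$\Big|\mathbb E[\tau_{A+x}\tau_{A'+z}]-C[A]\,C[A']\Big|\le3\varepsilon+W_j(x,z)+4\sum_{(m,m')\in\mathcal M_{r_{j-1}}}D_{m,m'} . \tag{16}$$

Average (16) over the $|Q^\circ|^2$ choices of cubes, sum over regular $(x,z)$, and divide by $N^2$. Group the terms by the pair of cubes, of which there are at most $N^2$. By (10) and the Cauchy–Schwarz inequality, the resulting average of $D_{m,m'}$ is at most $\sqrt{c(m,m')/r_j}$. By (14), the last term of (16) then contributes at most $4\varepsilon$.

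Finally, average over $j$. By (15), the term $W_j$ contributes at most $K/T\le\varepsilon$. The upper limit of the expression in (2) is thus at most $8\varepsilon$, and $\varepsilon$ was arbitrary. ∎

Formula (12) also describes how the amplitude depends on the perturbation. The coefficients $a(m)$ do not involve $\rho$. Hence $\chi$ is a power series in $\rho$ with nonnegative coefficients, convergent for $\rho<1$. In particular $\ell_c$ is analytic and nonincreasing in $\Delta J>0$. The series begins
$$\chi=1+2d\,\bar w^2\rho+O(\rho^2),$$
where $-\bar w$ is the limiting mean energy per bond.

The open chain at zero temperature provides a check. There the products $\tau_x\tau_{x+1}=\operatorname{sign}(J_eJ'_e)$ are independent, with mean $\kappa=\frac2\pi\arcsin\rho$. This gives $\chi=(1+\kappa)/(1-\kappa)=1+\frac4\pi\rho+O(\rho^2)$, in agreement with $\bar w^2=2/\pi$.

## Conclusion

We have found the limit law of the overlap in the strong chaos regime of the Edwards–Anderson model, in every dimension and at every temperature. The law is a single Gaussian, and its variance is the same for periodic and free boundaries. The proof uses only gauge symmetry and convexity. It therefore applies whether the low-temperature phase follows the droplet picture, replica symmetry breaking, or an intermediate scenario. The ratios in (1) contain no fitting parameter, and can be used to test whether a simulation has reached this regime.

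Several parts of the picture of [3] are not settled here. Theorem 1 takes $L\to\infty$ at fixed $\Delta J$, and its proof gives no useful rate. It says nothing about the weak chaos regime or about random graphs. Nor have we improved the known bound on the chaos exponent. Our estimate $\ell_c\le2+4/\Delta J^2$ corresponds to $\xi\ge1/2$, as in [4], whereas the data of [3] give $\xi\approx1$ in two dimensions and $\xi\approx1.3$ in three. By (12), the growth of $\chi$ as $\Delta J\to0$ is determined by the total weight $\sum a(m)^2$ of two-source currents of a given size. It would be interesting to estimate these weights directly.
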